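\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\M}}
\newcommand{\Orb}{\mathcal{P}}
\newcommand{\action}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The quantized Serre spectral sequence]{A short proof of the
quantization of the Serre spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraud and Cornea attached to a closed, simply-connected, monotone
symplectic manifold a truncated spectral sequence which deforms that of
the path-loop fibration. We give a simpler proof of their main theorem.
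The second differential is recognized as a quantum cap product, so that
no Morse-theoretic model of the spectral sequence is needed. The
criterion for the monodromy of bubbling is obtained without gluing at
the bubbles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BaCo1}, Barraud and Cornea showed how to let moduli spaces of
positive dimension enter a Floer differential. A Floer trajectory,
restricted to a line in its domain, determines a based loop, its
\emph{spine}. A moduli space $\M(x,y)$ thus determines a chain $m(x,y)$
on a loop space, and the operator
$$
\dd x=\sum_y m(x,y)\,y
$$
gives rise to a spectral sequence.

In \cite{BaCo2} they applied this to Hamiltonian Floer theory on a
monotone manifold $M$. Because of bubbling, the sequence stops at the
page numbered by the minimal Chern number $N$. Their main theorem says
that it is a symplectic invariant, that its second differential is the
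one of Serre corrected by binary Gromov-Witten invariants, and that
$(\dd^N)^2\neq0$ forces a space of bubbled tubes to have non-zero first
cohomology.

Our purpose is to prove the same theorem, for the same spectral
sequence, with less machinery. Two observations make this possible.

The first concerns $\dd^2$. To compute it, \cite{BaCo2} builds a second
spectral sequence out of chains of gradient lines and holomorphic
spheres carrying real lines. It is compared with the first by means of
hybrid moduli spaces of dimension up to $2N-1$, and its classical part
is identified by the Morse-theoretic main result of \cite{BaCo1}. All
three steps can be omitted. A one-parameter family of spines sweeps out
a surface in $M$, and the intersection numbers of this surface are the
coefficients of the usual cap product on Floer homology. Hence
\begin{equation}\label{eq:main}
\dd^2(\gamma\otimes a)=\sum_i\gamma\eta_i\otimes(D_i*a),
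\end{equation}
where $(\eta_i)$ and $(D_i)$ are dual bases of
$H_1(\Omega M)\cong H_2(M)$ and $H_{2n-2}(M)$, and $*$ is the quantum
product. The classical and quantum parts of $\dd^2$ are those of this
product.

The second concerns monodromy. In \cite{BaCo2} the spine map is modified
and extended across the bubbled tubes. This uses gluing charts at the
bubbles, a partition of unity, and fundamental chains on the resulting
pseudo-cycle. No extension is necessary. In the absence of monodromy,
Gromov convergence shows that the spine map is \emph{null-homotopic}
near the bubbled tubes, so a neighborhood of them can be discarded.

Section 2 fixes the notation, lists the standard facts that we use and
states the theorem. Section 3 proves it, using no result of
\cite{BaCo2}. Section 4 draws some consequences from \eqref{eq:main}.

\subsection{Acknowledgment}
The theorem, the construction in \S\ref{ss:construction} and the use of
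continuation in \S\ref{ss:invariance} are due to Barraud and Cornea. So
is the idea of lifting the angle of the bubble to $\R$ and moving the
spine to the opposite side of the tube. Their construction is developed
for aspherical manifolds in \cite{BDHO}, and truncation below the
bubbling threshold is studied in \cite{Bo}. Treating continuation as a
single larger system of moduli spaces is a familiar device; see for
instance \cite{AB}. Formula \eqref{eq:main} is a quantum version of a
theorem of Fadell and Hurewicz \cite{FH}. It has analogues for circle
bundles in the Floer-Gysin sequences of \cite{BK,AK}.

\section{Notation and statement of results}

\subsection{Setting and recalls}
Throughout, $(M^{2n},\omega)$ is closed, simply-connected and monotone,
with minimal Chern number $N=c_{\min}\geq2$. Coefficients are in $\Z/2$
unless indicated. We write $\Omega M$ for the monoid of Moore loops
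based at a point $\star$. It is path-connected, and its normalized
cubical chains form a differential algebra $C_*(\Omega M)$.

The Novikov ring is $\Lambda=\Z/2\,[q,q^{-1}]$ with $|q|=-2N$, and
$e^\alpha=q^{c_1(\alpha)/N}$ for $\alpha\in\pi_2(M)$. The completed ring
of \cite{BaCo2} has the same homogeneous elements.

\subsubsection{Binary Gromov-Witten invariants and the Serre differential}
A $1$-cycle of loops sweeps out a $2$-cycle in $M$. By the Hurewicz
theorem this identifies $H_1(\Omega M)$ with
$H_2(M)=\pi_2(M)\otimes\Z/2$. Let $[\alpha]\in H_1(\Omega M)$ be the
class of $\alpha\in\pi_2(M)$. Fix a basis $(\eta_i)$ of $H_1(\Omega M)$,
and let $(D_i)$ be the basis of $H_{2n-2}(M)$ dual to it for the
intersection product. Thus
\begin{equation}\label{eq:dual}
\eta=\sum_i(D_i\cdot\eta)\,\eta_i
\qquad\text{for all }\eta\in H_1(\Omega M).
\end{equation}

Let $b$ run over a homogeneous basis of $H_*(M)$, with dual basis
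$(b^\vee)$. For $a\in H_*(M)$ and $\alpha\neq0$, the binary invariant
$GW_\alpha(a,b)$ counts holomorphic spheres of class $\alpha$ with two
marked points, constrained to cycles representing $a$ and $b^\vee$. A
third marked point, constrained to a cycle $D$ of codimension two, can be
placed at any intersection of the sphere with $D$. This is the divisor
axiom \cite[\S7.5]{McSa}, and for the quantum product it reads
\begin{equation}\label{eq:divisor}
D*a=D\cdot a+\sum_{b,\ \alpha\neq0}(D\cdot[\alpha])\,
GW_\alpha(a,b)\,b\,e^\alpha .
\end{equation}

The second differential in the Serre spectral sequence of a fibration
over $M$ is the cap product with the canonical class in
$H^2(M;\pi_2(M))$, where $\pi_2(M)=H_1(\Omega M;\Z)$ acts on the
homology of the fiber by holonomy \cite{FH,Br}. For the fibration
$\Omega M\to PM\to M$ of paths starting at $\star$, this differential is
\begin{equation}\label{eq:serre}
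\dd^2_0(\gamma\otimes a)=\sum_i\gamma\eta_i\otimes(D_i\cdot a),
\qquad \gamma\in H_*(\Omega M),\ a\in H_*(M).
\end{equation}

\subsubsection{Moduli spaces of Floer tubes}
Let $H$ be a Hamiltonian and $J$ a compatible almost complex structure,
both depending on $\theta\in S^1=\R/\Z$. Let $\psi_\theta$,
$\theta\in\R$, be the flow of $H$. Assume that the contractible
$1$-periodic orbits are non-degenerate and that all the linearized Floer
operators are onto.

Let $\Orb$ be the set of capped orbits, two cappings being identified if
they have the same area. Each $x\in\Orb$ has an action $\action(x)$ and a
Conley-Zehnder index $|x|$, normalized so that the isomorphism in (F3)
below preserves degrees. The variable $q$ acts freely on $\Orb$ by
recapping, $|qx|=|x|-2N$, and $\Orb$ is finite in each degree.

The solutions $u:\R\times S^1\to M$ of
$\partial_su+J(\partial_\theta u-X_H)=0$ going from $x$ to $y$ form a
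manifold $\M'(x,y)$ of dimension $|x|-|y|$. Their energy
$\int|\partial_su|^2$ is $\action(x)-\action(y)$. For $x\neq y$ put
$\M(x,y)=\M'(x,y)/\R$. We use the following facts.

\begin{itemize}
\item[(F1)] \emph{Compactness} \cite{Fl,HS,Sa}. The space $\Mbar(x,y)$
of possibly broken tubes from $x$ to $y$, with trees of holomorphic
spheres attached, is compact and metrizable. In each configuration, the
indices of the tubes and twice the Chern numbers of the spheres add up
to $|x|-|y|$. A convergent sequence converges, after shifts, to each
limiting tube in $C^\infty_{\mathrm{loc}}$ away from the attaching
points. On the necks and the ends it loses no energy and stays uniformly
close to the corresponding orbits.

\item[(F2)] \emph{Gluing along orbits} (\cite[Appendix C]{Pa}; for
strips, \cite[Appendix]{BaCo1}). The open set $W(x,y)\subset\Mbar(x,y)$
of configurations without spheres is a topological manifold of dimension
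$|x|-|y|-1$. Its interior is $\M(x,y)$ and its boundary is the union of
the embedded faces $W(x,z)\times W(z,y)$.

\item[(F3)] \emph{Floer homology and its cap product} (\cite{PSS},
\cite[Remark 12.3.3]{McSa}; see \cite[\S2.3]{GG} for this formulation).
Let $CF_*$ be the complex with basis $\Orb$ and differential
$\partial_Fx=\sum_{|y|=|x|-1}\#\M(x,y)\,y$. There is an isomorphism
$HF_*\cong H_*(M)\otimes\Lambda$ with the following property. If a cycle
$Y\to M$ of codimension two is transverse to the maps
$\ev:\M'(x,y)\to M$, $u\mapsto u(0,0)$, then
$$
x\longmapsto\sum_{|y|=|x|-2}\#\big(\M'(x,y)\times_MY\big)\,y
$$
is a chain map which induces $a\mapsto[Y]*a$.
\end{itemize}

Facts (F1) and (F2) also hold for the continuation equation of a generic
homotopy between two pairs $(H,J)$. There is then no quotient by $\R$,
the dimension is $|x|-|y|$, and breaking occurs at orbits of either
Hamiltonian. Counting the rigid solutions gives an isomorphism in Floer
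homology \cite{Sa}.

\subsubsection{Monodromy of bubbling}\label{sss:bubbling}
Put $\Sigma(x,y)=\Mbar(x,y)\setminus W(x,y)$. Non-constant spheres have
Chern number at least $N$. Tubes have non-negative index, and the only
Floer tubes of index zero are the stationary ones,
$u(s,\theta)=x(\theta)$. So (F1) has two consequences.
\begin{itemize}
\item[-] If $|x|-|y|<2N$, then $\Sigma(x,y)$ is empty and $W(x,y)$ is
compact. This holds for continuation as well.
\item[-] If $|x|-|y|=2N$, then $\partial W(x,y)$ is compact, and
$\Sigma(x,y)$ is empty unless $y=qx$. An element of $\Sigma(x,qx)$ is
the stationary tube at $x$ with one sphere of Chern number $N$ attached,
up to shift, at a point $(0,\xi)$. This defines a continuous map
$\xi:\Sigma(x,qx)\to S^1$.
\end{itemize}
The pair $(H,J)$ is \emph{regular} if, in addition to the assumptions
above, each $\Sigma(x,qx)$ is cut out transversally. This space is then a
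closed manifold of dimension $2N-3$. Generic pairs are regular.
Following \cite{BaCo2}, a pair has \emph{bubbling monodromy} if
$H^1(\Sigma(x,y);\Z)\neq0$ for some $x,y\in\Orb$.

\subsubsection{Truncated spectral sequences}
A \emph{truncated spectral sequence of order $N$} consists of graded
vector spaces $E^r$, $0\leq r\leq N$, with endomorphisms $\dd^r$ of
degree $-1$, such that $(\dd^r)^2=0$ and $E^{r+1}=H(E^r,\dd^r)$ for
$r<N$. A morphism is a sequence of maps commuting with the $\dd^r$, each
inducing the next. If it is bijective on one page, it is so on the later
ones.

\begin{lemma}\label{lem:algebra}
Let $C$ be a graded vector space with an increasing filtration $(F_p)$.
A map $\dd$ of degree $-1$ with $\dd F_p\subset F_p$ and
$\dd\dd F_p\subset F_{p-2N}$ defines a truncated spectral sequence of
order $N$. A filtered map $\Theta$ of degree $0$ between two such spaces
induces a morphism if $(\dd\Theta+\Theta\dd)F_p\subset F_{p-N-1}$.
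\end{lemma}

\begin{proof}
Put $Z^r_p=F_p\cap\dd^{-1}F_{p-r}$ and $B^r_p=F_{p-1}+\dd F_{p+r-1}$,
and let $E^r_p$ be the image of $Z^r_p$ in $C/B^r_p$. For $r\leq N$ the
hypothesis gives $\dd Z^r_p\subset Z^r_{p-r}$ and
$\dd B^r_p\subset B^r_{p-r}$. So $\dd$ induces
$\dd^r:E^r_p\to E^r_{p-r}$, and $(\dd^r)^2=0$ if $r<N$.

Let $r<N$. If $\dd^r[v]=0$, then $\dd(v+w)\in F_{p-r-1}$ for some
$w\in F_{p-1}$. Hence $\ker\dd^r$ is the image of $Z^{r+1}_p$, and it
maps onto $E^{r+1}_p$. The class of $v\in Z^{r+1}_p$ maps to zero
exactly when $v\in F_{p-1}+\dd w$ for some $w\in F_{p+r}$. Such a $w$
lies in $Z^r_{p+r}$, so the kernel is the image of $\dd^r$.

Finally, for $r\leq N$ the map $\Theta$ preserves $Z^r_p$ and $B^r_p$,
and $\dd\Theta+\Theta\dd$ sends $F_p$ into $B^r_{p-r}$.
\end{proof}

\subsection{Main statement}

\begin{theorem}[Barraud-Cornea \cite{BaCo2}]\label{thm:main}
Let $(M,\omega)$ be closed, simply-connected and monotone, with
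$N\geq2$. The Floer tubes of a regular pair define a truncated spectral
sequence $(E^r,\dd^r)$ of order $N$. From the second page on, its
isomorphism type depends only on $(M,\omega)$. Moreover:
\begin{itemize}
\item[i.] There is a bigraded isomorphism
$E^2\cong H_*(\Omega M)\otimes H_*(M)\otimes\Lambda$.
\item[ii.] Under this isomorphism $\dd^2=\dd^2_0+\dd^2_Q$. Both terms
are $\Lambda$-linear, $\dd^2_0$ is the Serre differential of
$\Omega M\to PM\to M$, and
$$
\dd^2_Q(\gamma\otimes a)=\sum_{b,\ \alpha\neq0}
GW_\alpha(a,b)\ \gamma[\alpha]\otimes b\,e^\alpha .
$$
\item[iii.] If some regular pair has no bubbling monodromy, then
$(\dd^N)^2=0$.
\end{itemize}
\end{theorem}

\section{Proof of the main theorem}

\subsection{Construction of the spectral sequence}\label{ss:construction}
Fix a regular pair $(H,J)$ and a smooth map $\phi:M\to M$, homotopic to
the identity, with $\phi(x(0))=\star$ for all $x\in\Orb$. The next lemma
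provides such a map, with an extra property that will serve in
\S\ref{ss:second}.

\begin{lemma}\label{lem:collapse}
Let $G\subset M$ be the union of the points $x(0)$ and of the curves
$u(\R\times\{0\})$, for all tubes $u$ of index one. There is a smooth map
$\phi\simeq\id$ with $\phi(G)=\star$.
\end{lemma}

\begin{proof}
The set $G$ is compact and consists of finitely many points and smooth
curves. By general position it misses the $(2n-2)$-skeleton of some
smooth triangulation. The complement $V$ of this skeleton has the
homotopy type of a graph. As $\pi_1(M)=0$, there is a smooth homotopy
$h_\lambda:V\to M$ from the inclusion to the constant map $\star$. Take a
smooth $\chi:V\to[0,1]$ with compact support, equal to $1$ on $G$. Put
$\phi(p)=h_{\chi(p)}(p)$ on $V$ and $\phi=\id$ elsewhere.
\end{proof}

For $u\in\M'(x,y)$ let
$e_u(s)=\int_{(-\infty,s]\times S^1}|\partial_su|^2$. Using $e_u(s)$ as a
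coordinate in place of $s$ turns $u$ into a continuous map
$$
\hat u:[0,\action(x)-\action(y)]\times S^1\to M .
$$
For a broken tube we concatenate these maps. By the description of
convergence in (F1), $\hat u$ depends continuously on $u\in W(x,y)$. The
\emph{spine map}
$$
\sigma:W(x,y)\to\Omega M,\qquad\sigma(u)=\phi\circ\hat u(\cdot,0),
$$
is therefore continuous, and it sends a broken tube to the product of
the spines of its pieces.

\begin{lemma}\label{lem:chains}
For $0<|x|-|y|<2N$ there are chains $\kappa(x,y)=\kappa(qx,qy)$,
representing the fundamental classes of $W(x,y)$ relative to the
boundary, with the following property. For $0<|x|-|y|\leq2N$, the chain
$$
c(x,y)=\sum_{|y|<|z|<|x|}\kappa(x,z)\times\kappa(z,y)
$$
is a fundamental cycle of $\partial W(x,y)$, and
$c(x,y)=\partial\kappa(x,y)$ if $|x|-|y|<2N$.
\end{lemma}

\begin{proof}
We use induction on $|x|-|y|$, treating one pair in each orbit of $q$.
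Every triple product occurs twice in $\partial c(x,y)$, so $c(x,y)$ is a
cycle. A tube broken exactly once, at $z$, lies only in the face indexed
by $z$, and in its interior. So $c(x,y)$ generates the local homology of
$\partial W(x,y)$ at this tube. Such tubes are dense in the closed
manifold $\partial W(x,y)$, hence $c(x,y)$ is a fundamental cycle.

If $|x|-|y|<2N$, take any relative fundamental chain $\kappa'$ of the
compact manifold $W(x,y)$. Then $\partial\kappa'+c(x,y)=\partial\kappa''$
for a chain $\kappa''$ in $\partial W(x,y)$, and we put
$\kappa(x,y)=\kappa'+\kappa''$.
\end{proof}

Let $m(x,y)=\sigma_*\kappa(x,y)$ if $0<|x|-|y|<2N$, and $m(x,y)=0$
otherwise. Define
$$
C=\bigoplus_{x\in\Orb}C_*(\Omega M)\,x,\qquad
\dd(\gamma x)=(\partial\gamma)\,x+\sum_y\gamma\,m(x,y)\,y,
$$
and let $F_p$ be the sum of the terms with $|x|\leq p$. The coefficient
of $y$ in $\dd\dd(\gamma x)$ is
$\gamma\,\big(\partial m(x,y)+\sum_zm(x,z)m(z,y)\big)$. By Lemma
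\ref{lem:chains},
\begin{equation}\label{eq:dd}
\dd\dd(\gamma x)\equiv\sum_{|y|=|x|-2N}\gamma\ \sigma_*c(x,y)\ y
\pmod{F_{|x|-2N-1}} .
\end{equation}
Lemma \ref{lem:algebra} now gives the truncated spectral sequence. We
have $E^1=H_*(\Omega M)\otimes CF_*$. Since $\Omega M$ is
path-connected, multiplication by a single loop is the identity in
homology, and so $\dd^1=\id\otimes\partial_F$. Point i.\ follows from
(F3).

\begin{remark}
This is the spectral sequence of \cite{BaCo2}. The loops are taken there
in the quotient $M'$ of $M$ by an arc through the points $x(0)$. A map
$\phi$ which collapses this arc induces a homotopy equivalence
$M'\to M$, and hence an isomorphism from the first page on.
\end{remark}

\subsection{Invariance}\label{ss:invariance}
Take two sets of choices $(H_\pm,J_\pm,\phi_\pm,\kappa_\pm)$, a generic
homotopy from $(H_-,J_-)$ to $(H_+,J_+)$, and a homotopy $\phi_\lambda$,
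$0\leq\lambda\leq1$, from $\phi_-$ to $\phi_+$. Fix a smooth
non-decreasing function $\beta$ on $\R$, equal to $0$ for $s\leq0$ and to
$1$ for $s\geq1$.

For a solution $u$ of the continuation equation, the path
$s\mapsto\phi_{\beta(s)}(u(s,0))$ tends to $\star$ at both ends. It is
constant on any interval on which $e_u+\beta$ is constant. Parametrized
by $e_u+\beta$, it becomes a Moore loop $\sigma(u)$. As before, $\sigma$
extends continuously to broken solutions by taking products.

Now raise the degrees in $\Orb_-$ by one and form
$\Orb_-\sqcup\Orb_+$. For $x\in\Orb_-$ and $y\in\Orb_+$, let $W(x,y)$ be
the continuation space and let $W(y,x)$ be empty. With the new degrees,
all these spaces satisfy (F2), and they are compact when the degrees
differ by less than $2N$. So Lemma \ref{lem:chains} applies, and its
induction allows us to keep the chains $\kappa_\pm$. We obtain on
$C_-\oplus C_+$ an operator
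$$
(v_-,v_+)\longmapsto(\dd v_-,\ \Theta v_-+\dd v_+)
$$
whose square lowers the new filtration by $2N$.

In terms of the original degrees, $\Theta$ is a filtered map of degree
$0$, and $\dd\Theta+\Theta\dd$ lowers the filtration by $2N-1\geq N+1$.
By Lemma \ref{lem:algebra}, $\Theta$ induces a morphism of truncated
spectral sequences. On $E^1$ it is the identity of $H_*(\Omega M)$
tensored with Floer's continuation map. It is therefore an isomorphism
from $E^2$ on.

Finally, a symplectomorphism preserves base points after a Hamiltonian
isotopy, and it then carries a set of choices to a set of choices. This
proves the invariance statement.

\subsection{Detection of monodromy}\label{ss:monodromy}
Let $(H,J)$ be a regular pair without bubbling monodromy. By invariance
we may use it to compute $(\dd^N)^2$.

\begin{lemma}\label{lem:bounds}
If $|x|-|y|=2N$, then $\sigma_*c(x,y)$ is a boundary in $C_*(\Omega M)$.
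\end{lemma}

\begin{proof}
We omit $(x,y)$ from the notation. If $\Sigma$ is empty, then $W$ is
compact and $c$ bounds in $W$. So assume that $y=qx$. Both ends of a tube
$u\in W$ then lie on the orbit $x(\theta)=\psi_\theta(x(0))$. Hence, for
every \emph{real} $\theta$,
$$
\ell(u,\theta)=\psi_\theta^{-1}\circ\hat u(\cdot,\theta)
$$
is a Moore loop based at $x(0)$. It is continuous in $(u,\theta)$, and
$\sigma(u)=\phi\circ\ell(u,0)$.

Since $\Sigma$ is a manifold with $H^1(\Sigma;\Z)=0$, the map
$\xi+\frac12:\Sigma\to S^1$ lifts to $\R$. By Tietze's theorem the lift
extends to a continuous function $\vartheta:\Mbar\to\R$.

Let $B$ be an open ball around $x(0)$, and suppose that $u_k\in W$
converges to $w\in\Sigma$. By (F1), after shifts, $u_k$ converges to the
stationary tube uniformly outside every neighborhood of $(0,\xi(w))$.
The angles $\vartheta(u_k)$ tend to $\xi(w)+\frac12$ modulo $1$, so the
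loop $\ell(u_k,\vartheta(u_k))$ lies in $B$ for large $k$. It follows
that $\Sigma$ has an open neighborhood $U$, with closure disjoint from
$\partial W$, such that $\ell(u,\vartheta(u))$ lies in $B$ for all
$u\in U\cap W$. The homotopy
$$
(u,\lambda)\longmapsto\phi\circ\ell(u,\lambda\vartheta(u)),
\qquad0\leq\lambda\leq1,
$$
deforms $\sigma|_{U\cap W}$ to a map which factors through the
contractible space $\Omega B$. Thus $\sigma|_{U\cap W}$ is
null-homotopic.

The set $W\setminus U=\Mbar\setminus U$ is compact. The manifold $W$ has
a fundamental class along this set, which lies in
$H_{2N-1}\big(W,\ \partial W\sqcup(U\cap W)\big)$. Taking its boundary
shows that $c$ is homologous in $W$ to a cycle in $U\cap W$. This cycle
has degree $2N-2>0$, so its image under $\sigma$ bounds.
\end{proof}

Let $v=\sum\gamma_xx\in Z^N_p$. The chains $\gamma_x$ with $|x|=p$ are
cycles. By \eqref{eq:dd} and Lemma \ref{lem:bounds}, the coefficient in
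$\dd\dd v$ of each $y$ with $|y|=p-2N$ is a boundary. Hence
$$
\dd\dd v\in F_{p-2N-1}+\dd F_{p-2N}\subset B^N_{p-2N}.
$$
So $(\dd^N)^2=0$, which is point iii.

\subsection{The second differential}\label{ss:second}
By invariance we may take $\phi$ as in Lemma \ref{lem:collapse}. Let
$\epsilon_l$ denote the constant loop of length $l$. If $|x|-|y|=1$, then
$\sigma$ sends every point of $W(x,y)$ to
$\epsilon_{\action(x)-\action(y)}$. If $|x|-|y|=2$, it does the same to
every boundary point of the compact $1$-manifold $W(x,y)$. These points
are even in number, so $m(x,y)$ is a cycle.

\begin{lemma}\label{lem:cap}
For $D\in H_{2n-2}(M)$, the map
$x\mapsto\sum_{|y|=|x|-2}\big(D\cdot[m(x,y)]\big)\,y$ is a chain map of
$CF_*$ which induces $a\mapsto D*a$.
\end{lemma}

\begin{proof}
Like every class modulo $2$, $D$ is represented by a smooth map
$g:X\to M$ from a closed manifold \cite{Th}. Choose $g$ to avoid $\star$
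and to be transverse to $\phi$ and to all the maps $\phi\circ\ev$. Then
$$
Y=\{(p,p')\in M\times X:\ \phi(p)=g(p')\}
$$
is a closed manifold whose projection to $M$ is transverse to the maps
$\ev$. It represents $D$, because $\phi\simeq\id$.

Let $|x|-|y|=2$. The surface swept out by $m(x,y)$ is parametrized by
$\phi\circ\ev$ on $\M'(x,y)\cong\M(x,y)\times\R$, together with points at
infinity which are all sent to $\star$. Counting its intersections with
$g$ gives
$$
D\cdot[m(x,y)]=\#\{(u,p'):\phi(u(0,0))=g(p')\}
=\#\big(\M'(x,y)\times_MY\big).
$$
Our map is therefore the one in (F3).
\end{proof}

Let $\gamma$ be a cycle in $C_*(\Omega M)$, and let $\sum_{x\in S}x$ be a
Floer cycle of degree $p$ with class $a$. Choose $L\geq\max_S\action$ and
put
$$
v=\sum_{x\in S}\gamma\,\epsilon_{L-\action(x)}\,x .
$$
For $|y|=p-1$, each tube from an element of $S$ to $y$ contributes the
same term $\gamma\,\epsilon_{L-\action(y)}\,y$ to $\dd v$, and there is
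an even number of such tubes. So $v\in Z^2_p$, and $v$ represents
$[\gamma]\otimes a\in E^2$. By \eqref{eq:dual}, the class of $\dd v$ in
$E^1_{p-2}$ is
$$
\sum_{\substack{x\in S\\|y|=p-2}}[\gamma][m(x,y)]\otimes y
=\sum_i[\gamma]\eta_i\otimes
\sum_{\substack{x\in S\\|y|=p-2}}\big(D_i\cdot[m(x,y)]\big)\,y .
$$
Lemma \ref{lem:cap} now gives \eqref{eq:main}. Substituting
\eqref{eq:divisor} in \eqref{eq:main} and using \eqref{eq:dual} again, we
obtain, for $\gamma\in H_*(\Omega M)$ and $a\in H_*(M)$,
$$
\dd^2(\gamma\otimes a)=\sum_i\gamma\eta_i\otimes(D_i\cdot a)
+\sum_{b,\ \alpha\neq0}GW_\alpha(a,b)\ \gamma[\alpha]\otimes b\,e^\alpha .
$$
By \eqref{eq:serre} the first sum is $\dd^2_0(\gamma\otimes a)$. This is
point ii., and Theorem \ref{thm:main} is proved. \qed

\section{Examples and further comments}

\subsection{The square of the second differential}
For degree reasons $D_j*D_i=D_j\cdot D_i+g_{ij}[M]\,q$. Here $g_{ij}$
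counts the spheres of Chern number $2$ through $D_i$, $D_j$ and a point,
so it vanishes if $N\geq3$. Apply \eqref{eq:main} twice and use
associativity. The classical terms cancel, since
$$
\sum_{i,j}\eta_i\eta_j\otimes(D_j\cdot D_i)
=\dd^2_0\dd^2_0(1\otimes[M])=0 .
$$
What remains is
$$
\dd^2\dd^2(\gamma\otimes a)=\gamma\zeta\otimes a\,q,\qquad
\zeta=\sum_{i,j}g_{ij}\,\eta_i\eta_j\in H_2(\Omega M).
$$

In particular, the second page can be treated with no Floer complex at
all, by taking \eqref{eq:main} as a definition. The resulting operator is
a symplectic invariant, it satisfies ii., and it is a differential when
$N\geq3$. When $N=2$ it satisfies iii. Indeed, if $\zeta\neq0$, then some
$g_{ij}$ is non-zero, and by Gromov compactness a $J_0$-holomorphic
sphere of Chern number $2$ passes through $x(0)$. So $\Sigma(x,qx)$ is a
non-empty closed $1$-manifold. The role of the chains $m(x,y)$ is to
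supply the higher differentials and to tie all the pages to the Floer
tubes of each regular pair.

\subsection{Projective spaces}
For $M=\CP^n$ we have $N=n+1$, a single class $\eta$, and the hyperplane
class $D$, whose $(n+1)$-st quantum power is $[M]\,q$. Formula
\eqref{eq:main} reads $\dd^2(\gamma\otimes a)=\gamma\eta\otimes(D*a)$,
and multiplication by $D$ is invertible.

If $n\geq2$, then $H_*(\Omega\CP^n)$ is a free module over the exterior
algebra on $\eta$, and so $E^3=0$. If $n=1$, then
$H_*(\Omega\CP^1)=\Z/2\,[\eta]$ and $\zeta=\eta^2\neq0$, so every regular
pair has bubbling monodromy. This recovers the two computations made in
\cite[\S4.2]{BaCo2}.

\end{document}
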